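\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{corollary}[teo]{Corollary}
\newtheorem{definition}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\X}{\mathbb X}
\newcommand{\cR}{\mathcal R}
\newcommand{\sd}{\mathsf d}
\newcommand{\sk}{\mathsf c}

\title{Well-posedness and its failure\\ for suspension bridges with convexified cables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crasta, Falocchi and Gazzola described the slackening of the hangers of a suspension bridge by convexifying the cables. After replacing a weight $\xi(x)$ in the cable energy by a constant, they obtained a system of partial differential inclusions and proved that a subsequence of its Galerkin approximations has a limit. In the first part of this paper we show that these inclusions are equations, and that they are globally well-posed in the energy space. The weak solution is unique and conserves the energy, and the whole Galerkin sequence converges to it at the rate of best approximation. In the second part we show that the constancy of $\xi$ is also necessary for uniqueness. For every nonconstant Lipschitz weight there are smooth data without torsion which generate four energy conserving solutions, two of them with torsion. For the physical weight these data can be arbitrarily small.\par
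\textbf{Keywords:} suspension bridges, convexification, well-posedness, non-uniqueness.\par
\textbf{AMS Subject Classification (MSC2020):} 35L76, 35A02, 35R70, 49J52, 74K10.
\end{abstract}

\section{Introduction}

The deck of a suspension bridge hangs from two cables by means of hangers, which can pull but cannot push. In the fish-bone model \cite{BG} a deck of width $2\ell$ is described by the vertical displacement $w$ of its midline and by the rotation $\theta$ of its cross sections, so that its edges are displaced by $w\pm\ell\sin\theta$. If the hangers are rigid, a cable with rest profile $y$ takes the shape $y+w\pm\ell\sin\theta$. The resulting system was proved to be uniquely solvable by Falocchi \cite{F}; a variant with aerodynamic loads is treated in \cite{FW}.

In order to allow for slack hangers, Crasta, Falocchi and Gazzola \cite{CFG}, following the static analysis in \cite{GS}, replace this shape by its convex envelope. Convexification is not a differentiable operation. They are therefore led to a system of partial differential inclusions, for which they do not expect uniqueness. They also replace the local length $\xi=\sqrt{1+(y')^2}$ of the cable at rest, which is a weight in the energy, by its mean value. Their main existence result \cite[Theorem 4.4]{CFG} then provides an \emph{approximable solution}, that is, a limit of a subsequence of Galerkin approximations. We know of no later progress on this problem; in \cite{FW} it is still described as a very difficult system of inclusions.

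We prove that, although the envelope is not differentiable, its length is, with a Lipschitz gradient. Hence the inclusions of \cite{CFG} are equations. In Theorem \ref{t:well} we deduce that \textit{the problem of \cite{CFG} is globally well-posed}. Uniqueness holds among all weak solutions, approximable or not; the energy is conserved; and the Galerkin error is comparable to the error of best approximation.

It is then natural to ask for the same conclusion without averaging $\xi$, since no averaging is needed for rigid hangers \cite{F}. This turns out to be false. Global weak solutions exist for every weight (Theorem \ref{t:exist}), but Theorem \ref{t:non} shows that \textit{uniqueness fails for every nonconstant weight}. It fails in the regularity class used in \cite{CFG}, for smooth data, and among solutions which conserve the energy. In particular, a deck released with no torsion at all may start to twist.

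Several ingredients come from earlier work. The derivative of the convex envelope is the projection onto the cone of monotone functions, see \cite[Theorem 3.1]{NS}, and the orthogonality relation \eqref{e:orth} goes back to Brunk \cite{Br}. Under a nondegeneracy assumption, a version of \eqref{e:J} appears in the proofs of \cite[Propositions 2.9 and 2.10]{CFG}. The differentiability of an energy composed with an envelope has a well-known counterpart in pluripotential theory \cite{BB}. Estimating differences of solutions one derivative below the energy is the method of \cite{F}. Non-uniqueness for beams with discontinuous adhesive forces was observed in \cite{CDM}, and traces of Schr\"odinger waves along curves, which we need in Lemma \ref{l:trace}, are studied in \cite{HJWW}. For variable $\xi$, \cite[Remark 4.5]{CFG} refers to the thesis \cite{Ft}, which we have not been able to consult in full. We claim no novelty for the compactness argument behind Theorem \ref{t:exist}.

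The plan is the following. Section \ref{s:conv} contains the results on convexified profiles. In Section \ref{s:energy} we recall the energy of the bridge, and in Section \ref{s:main} we state the main theorems. The proofs are in Sections \ref{s:p1}--\ref{s:p3}, and Section \ref{s:concl} contains the conclusions. We choose the unit of length so that the span is $\I=(0,\pi)$. We write $(\cdot,\cdot)$ for the scalar product of $L^2=L^2(\I)$ and $\|\cdot\|_p$ for the $L^p$ norm. Primes and dots denote derivatives in $x$ and $t$. The numbering of \cite{CFG} is that of the arXiv version.

\section{The variation of the energy of a convexified cable}\label{s:conv}

We put
\[
\gamma(p)=\sqrt{1+p^2},\qquad \chi(p)=\gamma'(p)=\frac p{\sqrt{1+p^2}},
\]
so that $|\chi|\le1$ and $0<\chi'\le1$. If $F\in C^1(\overline\I)$, its convex envelope $F^{**}$ belongs to $C^1(\overline\I)$, agrees with $F$ at $0$ and $\pi$, and is affine on each component of $\{F>F^{**}\}$. We denote by $\Pi$ the metric projection of $L^2$ onto the closed convex cone $\mathcal K$ of nondecreasing functions. It is $1$-Lipschitz in $L^2$.

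\subsection{The length is differentiable}

In \cite[Proposition 2.1]{CFG} the one-sided variations of $F^{**}$ in a direction $\varphi$ are described by two functions $\mathcal J^\varphi_\pm$. They equal $\varphi$ outside the maximal closed intervals $K^i$ on which $F^{**}$ is affine. On $K^i$ they are the convex and the concave envelope of the restriction of $\varphi$ to $K^i\cap\{F=F^{**}\}$. In general $\mathcal J^\varphi_+\ne\mathcal J^\varphi_-$, but the length does not detect the difference.

\begin{prop}\label{p:length}
\begin{enumerate}[(i)]
\item If $F\in C^1(\overline\I)$, then $(F^{**})'=\Pi F'$. If $f\in H^1(\I)$, then $\Pi f\in H^1(\I)$ and $|(\Pi f)'|\le|f'|$ a.e.
\item The functional $\Phi(f)=\int_\I\gamma(\Pi f)\,dx$ satisfies
\begin{equation}\label{e:C11}
0\le\Phi(v)-\Phi(f)-\big(\chi(\Pi f),v-f\big)\le\|v-f\|_2^2\qquad\forall f,v\in L^2 .
\end{equation}
Thus $\Phi$ is convex and Fr\'echet differentiable, with $1$-Lipschitz gradient $\chi(\Pi f)$.
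\item For all $F,\varphi\in C^1(\overline\I)$,
\begin{equation}\label{e:J}
\big(\chi(\Pi F'),(\mathcal J^\varphi_+)'\big)=\big(\chi(\Pi F'),(\mathcal J^\varphi_-)'\big)=\big(\chi(\Pi F'),\varphi'\big).
\end{equation}
\end{enumerate}
\end{prop}

Let $H>0$, $A_c\ge0$ and $L_c>0$ be constants, and let $\xi$ be a positive Lipschitz function on $\overline\I$, called the \emph{weight}. The energy of a cable attached to a profile with slope $f$ is
\begin{equation}\label{e:W}
W(f)=H\int_\I\xi\,\gamma(\Pi f)\,dx+\frac{A_c}2\,\Gamma(f)^2,\qquad\Gamma(f)=\Phi(f)-L_c .
\end{equation}
The functional $W$ is nonnegative and Lipschitz on bounded subsets of $L^2$. If $\xi$ is constant, Proposition \ref{p:length} shows that $W\in C^1(L^2)$ and
\begin{equation}\label{e:grad}
\nabla W(f)=\big(H\xi+A_c\Gamma(f)\big)\chi(\Pi f).
\end{equation}
In this case $\nabla W$ is Lipschitz on bounded subsets of $L^2$, and it maps bounded subsets of $H^1(\I)$ into bounded subsets of $H^1(\I)$.

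\subsection{The weighted energy near a triple tangent}\label{ss:triple}

For a nonconstant weight the energy has corners, which occur when a slack interval splits in two.

\begin{definition}
A function $F^0\in C^\infty(\overline\I)$ has a \textbf{triple tangent} if there are points $0<p_1<p_2<p_3<\pi$ and an affine function $\beta$ such that $F^0\ge\beta$, with equality exactly at $p_1,p_2,p_3$, and $(F^0)''>0$ on $[0,p_1]\cup\{p_2\}\cup[p_3,\pi]$.
\end{definition}

We then write
\[
m=\beta',\qquad h=p_3-p_1,\qquad p_2=p_1+\lambda h,\qquad
\Lambda(v_1,v_2,v_3)=v_2-(1-\lambda)v_1-\lambda v_3 .
\]
As shown in Section \ref{s:p1}, every $F$ close to $F^0$ in $C^2$ has, for each $i<j$, a double tangent with slope $s_{ij}(F)$ close to $m$. It touches the graph at points $a_{ij}(F)$ and $b_{ij}(F)$ close to $p_i$ and $p_j$. Let $\xi_{ij}(F)$ be the mean of $\xi$ on $(a_{ij},b_{ij})$, and set
\[
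q(F)=s_{12}(F)-s_{23}(F).
\]
The cable may be \emph{detached} near $p_2$, or in \emph{contact} there. Accordingly, we put $\mathcal P^\sd=\{13\}$ and $\mathcal P^\sk=\{12,23\}$, and for $\nu\in\{\sd,\sk\}$ we define
\begin{equation}\label{e:branch}
\sigma^\nu(F)=\Sigma+\sum_{ij\in\mathcal P^\nu}\mathbf 1_{(a_{ij},b_{ij})}\,(\Sigma_{ij}-\Sigma),
\end{equation}
where
\[
\Sigma=\big(H\xi+A_c\Gamma(F')\big)\chi(F'),\qquad\Sigma_{ij}=\big(H\xi_{ij}+A_c\Gamma(F')\big)\chi(s_{ij}).
\]
Both functions $\sigma^\nu(F)$ are defined whatever the sign of $q(F)$.

\begin{prop}\label{p:triple}
Let $F^0$ have a triple tangent. There is an open ball $\mathcal O\subset C^2(\overline\I)$ centered at $F^0$ on which the following holds.
\begin{enumerate}[(i)]
\item The maps $s=s_{ij}$, $a=a_{ij}$, $b=b_{ij}$ are of class $C^1$, and
\[
ds[\varphi]=\frac{\varphi(b)-\varphi(a)}{b-a},\quad|da[\varphi]|\le C\big(\|\varphi\|_\infty+|\varphi'(a)|\big),\quad|db[\varphi]|\le C\big(\|\varphi\|_\infty+|\varphi'(b)|\big).
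\]
\item $\|\sigma^\nu(F)\|_\infty\le C$ and $\|\sigma^\nu(F)-\sigma^\nu(\widetilde F)\|_2\le C\|F-\widetilde F\|_{C^1}^{1/2}$.
\item $q(F^0+\varphi)=\dfrac{\Lambda\big(\varphi(p_1),\varphi(p_2),\varphi(p_3)\big)}{h\lambda(1-\lambda)}+O\big(\|\varphi\|_{C^1}^2\big)$.
\item If $q(F)\neq0$, then $W$ is Gateaux differentiable at $F'$. Its gradient is $\sigma^\sd(F)$ if $q(F)>0$, and $\sigma^\sk(F)$ if $q(F)<0$.
\end{enumerate}
\end{prop}

\section{The energy of the bridge}\label{s:energy}

Let $e_k(x)=\sqrt{2/\pi}\sin kx$, and let $\cH^s$ be the space of series $v=\sum v_ke_k$ such that $\|v\|_{\cH^s}^2=\sum k^{2s}v_k^2<\infty$. Thus $\cH^1=H^1_0(\I)$ and $\cH^2=H^2\cap H^1_0(\I)$. The hinged operator $\partial_x^4$ acts as $e_k\mapsto k^4e_k$, and $P_n$ is the orthogonal projection onto the span of $e_1,\dots,e_n$. We write $u=(w,\theta)$, $U=(u,u_t)$ and
\[
\X^s=(\cH^s)^2\times(\cH^{s-2})^2,\qquad
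X_T=C^0([0,T];\cH^2)\cap C^1([0,T];L^2)\cap C^2([0,T];\cH^{-2}).
\]
The energy space is $\X^2$, and $X_T^2$ is the class of solutions considered in \cite{CFG}.

Given the rest profile $y\in H^2(\I)$, we put $F_\pm=y+w\pm\ell\sin\theta$. The total energy is $\mathcal E(U)=\mathcal Q(U)+\mathcal V(u)$, where
\begin{align*}
\mathcal Q(U)&=\frac M2\|w_t\|_2^2+\frac{M\ell^2}6\|\theta_t\|_2^2+\frac{EI}2\|w_{xx}\|_2^2+\frac{EJ}2\|\theta_{xx}\|_2^2,\\
\mathcal V(u)&=W\big((F_+)_x\big)+W\big((F_-)_x\big)+\frac{GK}2\|\theta_x\|_2^2+Mg\int_\I w\,dx .
\end{align*}
The mass density $M$, the half width $\ell$ and the stiffnesses $EI$, $EJ$ are positive, while $GK\ge0$ and $g\in\R$. Since $W\ge0$, there are $c,C>0$ such that
\begin{equation}\label{e:coerc}
\mathcal E(U)\ge c\|U\|_{\X^2}^2-C .
\end{equation}
With $A_c=AE_c/L_c$ and constant $\xi$, this is the energy of \cite{CFG} up to an additive constant. Before the approximation \cite[(3.2)]{CFG}, the weight is $\xi=\sqrt{1+(y')^2}$, as in \cite{F}.

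\begin{remark}
Our vertical axis points upwards, so that the physical profile $y$ is a convex parabola. In \cite{CFG} the axis points downwards, while the cables are drawn convex. Theorems \ref{t:well} and \ref{t:exist} hold for every $y\in H^2(\I)$ and $g\in\R$, so they apply with either orientation.
\end{remark}

\section{The motion of the bridge with convexified cables}\label{s:main}

\subsection{Weak and regular solutions}

With $\alpha_1=\sqrt{EI/M}$ and $\alpha_2=\sqrt{3EJ/(M\ell^2)}$, the equations of motion are
\begin{equation}\label{e:sys}
\begin{cases}
w_{tt}+\alpha_1^2w_{xxxx}=\cR_1:=\dfrac1M(\sigma_++\sigma_-)_x-g,\\[3mm]
\theta_{tt}+\alpha_2^2\theta_{xxxx}=\cR_2:=\dfrac3{M\ell^2}\Big[GK\theta_{xx}+\ell\cos\theta\,(\sigma_+-\sigma_-)_x\Big],
\end{cases}
\end{equation}
where $\sigma_\pm$ is the variation of $W$ at $(F_\pm)_x$. For $\sigma\in L^2$, the product $\cos\theta\,\sigma_x\in\cH^{-1}$ acts as $\psi\mapsto-(\sigma,(\psi\cos\theta)_x)$. For a general weight we use the generalized gradient of Clarke \cite{Cl},
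\[
\partial W(f)=\{\sigma\in L^2:\ (\sigma,v)\le W^\circ(f;v)\ \ \forall v\in L^2\},\quad
W^\circ(f;v)=\limsup_{\tilde f\to f,\ s\downarrow0}\frac{W(\tilde f+sv)-W(\tilde f)}s .
\]
It contains the Gateaux gradient when the latter exists, and it reduces to $\{\nabla W(f)\}$ if $W\in C^1$.

\begin{definition}\label{d:sol}
A \textbf{weak solution} on $[0,T]$ is a pair $u$ with $U\in L^\infty(0,T;\X^2)$ which satisfies \eqref{e:sys} in the sense of $\cH^{-2}$-valued distributions, for some $\sigma_\pm\in L^\infty(0,T;L^2)$ such that $\sigma_\pm(t)\in\partial W((F_\pm)_x(t))$ for a.e.\ $t$.

A \textbf{regular solution} is a pair $u\in X_T^2$ with constant energy such that, for every $t\in(0,T]$, the functional $W$ is Gateaux differentiable at $(F_\pm)_x(t)$ and \eqref{e:sys} holds with $\sigma_\pm=\nabla W((F_\pm)_x)$.
\end{definition}

For a weak solution, $U$ is continuous in $\X^1$ and weakly continuous in $\X^2$, so that initial data make sense. A regular solution is a weak solution. It also solves any inclusion built on the one-sided derivatives of the energy, as in \cite[Definition 4.1]{CFG}.

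\subsection{Constant weight}

Let $u_n$ be the Galerkin solution, obtained by applying $P_n$ to \eqref{e:sys} and to the initial data.

\begin{teo}\label{t:well}
Let $\xi$ be constant. For every $U^0\in\X^2$ the following holds.
\begin{enumerate}[(i)]
\item There is a unique weak solution $u$ with $U(0)=U^0$. It is global and regular; in particular $u\in X_T^2$ for all $T>0$ and the energy is conserved. It is also the unique solution of the inclusion \cite[(4.2)]{CFG} with these data.
\item The map $U^0\mapsto u$ is continuous from $\X^2$ to $X_T^2$. For any two solutions,
\begin{equation}\label{e:lip}
\|U(t)-\widetilde U(t)\|_{\X^1}\le Ce^{Ct}\|U(0)-\widetilde U(0)\|_{\X^1}.
\end{equation}
\item The whole sequence $u_n$ converges to $u$ in $X_T^2$, and for $s=1,2$
\begin{equation}\label{e:cea}
\max_{[0,T]}\|U-U_n\|_{\X^s}\le Ce^{CT}\max_{[0,T]}\|U-P_nU\|_{\X^s}.
\end{equation}
In particular, $\max_{[0,T]}\|U-U_n\|_{\X^1}=o(1/n)$.
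\end{enumerate}
The constants $C$ depend only on the model and on a bound for the data in $\X^2$.
\end{teo}

Estimate \eqref{e:cea} is optimal up to the constant, because $P_nU$ is the best approximation of $U$ by the first $n$ modes. Since \eqref{e:sys} is invariant under $\theta\mapsto-\theta$, uniqueness also implies that $\theta\equiv0$ whenever $\theta(0)=\theta_t(0)=0$.

\subsection{Variable weight}

\begin{teo}\label{t:exist}
For every weight $\xi$ and every $U^0\in\X^2$ there is a global weak solution such that $U(0)=U^0$ and $\mathcal E(U(t))\le\mathcal E(U^0)$ for all $t\ge0$.
\end{teo}

\begin{teo}\label{t:non}
Let $y\in C^\infty(\overline\I)$ satisfy $y''>0$ and $y(0)=y(\pi)$, and let $\xi$ be any nonconstant weight. There exist $w^0\in C_c^\infty(\I)$ and $T>0$ such that the data
\begin{equation}\label{e:data}
w(0)=w^0,\qquad w_t(0)=\theta(0)=\theta_t(0)=0
\end{equation}
generate four distinct regular solutions on $[0,T]$, all with $U\in L^\infty(0,T;\X^3)$. For two of them $\theta\equiv0$. For the other two $\theta(\cdot,t)\not\equiv0$ for every $t\in(0,T]$.

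If $y$ is a parabola and $\xi=\sqrt{1+(y')^2}$, then $\|w^0\|_{\cH^2}$ can be taken arbitrarily small.
\end{teo}

By Theorem \ref{t:exist}, these four solutions extend to global weak solutions. Altogether we obtain the following characterization.

\begin{corollary}
Let $y$ be as in Theorem \ref{t:non}. Weak solutions are uniquely determined by their initial data if and only if $\xi$ is constant. The same is true for regular solutions.
\end{corollary}

\section{Proofs of the results on the cable energy}\label{s:p1}

\begin{proof}[Proof of Proposition \ref{p:length}]
(i) Let $D=F-F^{**}$. This function is nonnegative and vanishes at $0$ and $\pi$. Hence $(D',k)=-(D,k')\le0$ for every smooth nondecreasing $k$, and by density $(D',k)\le0$ for every $k\in\mathcal K$. On each component of $\{D>0\}$ the function $(F^{**})'$ is constant and $D'$ has zero integral, while $D'=0$ a.e.\ on $\{D=0\}$. Therefore $(D',\phi((F^{**})'))=0$ for every continuous $\phi$. With $\phi(p)=p$, these two relations characterize $(F^{**})'$ as $\Pi F'$. With $\phi=\chi$, and by the density of continuous functions in $L^2$, they give
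\begin{equation}\label{e:orth}
(f-\Pi f,k)\le0,\qquad\big(f-\Pi f,\chi(\Pi f)\big)=0\qquad\forall f\in L^2,\ \forall k\in\mathcal K .
\end{equation}
Now let $f=F'\in H^1(\I)$ and $0<x<x'<\pi$. If $D>0$ on $[x,x']$, then $\Pi f(x)=\Pi f(x')$. Otherwise let $x_1\le x_2$ be the first and the last zero of $D$ in $[x,x']$. At these points $D'=0$, so that
\[
0\le\Pi f(x')-\Pi f(x)=f(x_2)-f(x_1)\le\int_x^{x'}|f'| .
\]
This proves the second claim.

(ii) Since $\gamma$ is convex and $\chi(\Pi f)\in\mathcal K$, from \eqref{e:orth} we get
\[
\Phi(v)-\Phi(f)\ge\big(\chi(\Pi f),\Pi v-\Pi f\big)\ge\big(\chi(\Pi f),v-f\big).
\]
Exchanging $f$ and $v$, we see that the middle term of \eqref{e:C11} is at most $(\chi(\Pi v)-\chi(\Pi f),v-f)\le\|v-f\|_2^2$.

(iii) The endpoints of $K^i$ belong to $\{F=F^{**}\}$. On $K^i$ the envelopes $\mathcal J^\varphi_\pm$ have slopes bounded by $\|\varphi'\|_\infty$, and they agree with $\varphi$ at the endpoints. Hence $\mathcal J^\varphi_\pm-\varphi$ is Lipschitz on $\I$. Its derivative vanishes a.e.\ outside $\bigcup K^i$ and has zero integral on each $K^i$. Since $\chi(\Pi F')$ is constant on each $K^i$, \eqref{e:J} follows.
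\end{proof}

\begin{proof}[Proof of Proposition \ref{p:triple}]
Choose $r>0$ so that $I_1=[0,p_1+r]$, $I_2=[p_2-r,p_2+r]$ and $I_3=[p_3-r,\pi]$ are disjoint and $(F^0)''>0$ on each of them. For $(s,F)$ close to $(m,F^0)$ in $\R\times C^2$, the function $F(x)-sx$ attains its minimum $\phi_i(s,F)$ over $I_i$ at a single point $x_i(s,F)$. This point is close to $p_i$ and solves $F'(x_i)=s$. By the implicit function theorem $x_i$ and $\phi_i$ are of class $C^1$, and $d\phi_i=-x_i\,ds+\varphi(x_i)$, where $\varphi$ is the increment of $F$.

For $i<j$, the difference $\phi_i-\phi_j$ vanishes at $(m,F^0)$ and has $s$-derivative $x_j-x_i>0$. It therefore has a unique zero $s_{ij}(F)$ close to $m$, which is of class $C^1$ in $F$. We put $a_{ij}=x_i(s_{ij},F)$ and $b_{ij}=x_j(s_{ij},F)$. Differentiating the identities $\phi_i=\phi_j$ and $F'(a)=F'(b)=s$ gives (i).

By (i), the points $a_{ij},b_{ij}$ and the numbers $\Sigma_{ij}$ are Lipschitz functions of $F\in\mathcal O$ for the $C^1$ distance. This gives (ii). Integrating the formula for $ds$ along the segment $F^0+\tau\varphi$, $0\le\tau\le1$, on which $|a-p_i|+|b-p_j|\le C\|\varphi\|_{C^1}$, we find
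\[
s_{ij}(F^0+\varphi)=m+\frac{\varphi(p_j)-\varphi(p_i)}{p_j-p_i}+O\big(\|\varphi\|_{C^1}^2\big),
\]
which gives (iii).

To prove (iv), we first identify $F^{**}$. If $\mathcal O$ is small, the double tangent of slope $s_{ij}$ lies strictly below $F$ outside $I_1\cup I_2\cup I_3$. By strict convexity, it also lies strictly below $F$ on $(I_i\cup I_j)\setminus\{a_{ij},b_{ij}\}$.

If $q(F)<0$, then $b_{12}=x_2(s_{12},F)<x_2(s_{23},F)=a_{23}$, so that the intervals $[a_{12},b_{12}]$ and $[a_{23},b_{23}]$ are disjoint. If $q(F)>0$, then $\phi_1-\phi_3=(\phi_1-\phi_2)+(\phi_2-\phi_3)$ is positive at $s=s_{12}$. Hence $s_{13}<s_{12}$, and $\phi_1<\phi_2$ at $s=s_{13}$. This means that the double tangent of slope $s_{13}$ lies strictly below $F$ on $I_2$ as well.

Let $\nu=\sk$ in the first case and $\nu=\sd$ in the second, and replace $F$ by its chord on each $(a_{ij},b_{ij})$, $ij\in\mathcal P^\nu$. The result is a convex $C^1$ minorant of $F$ which lies above every convex minorant; thus it is $F^{**}$. Therefore, on the open set where $q$ has the given sign,
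\[
\int_\I\xi\,\gamma(\Pi F')=\int_\I\xi\,\gamma(F')+\sum_{ij\in\mathcal P^\nu}\int_{a_{ij}}^{b_{ij}}\xi\,\big(\gamma(s_{ij})-\gamma(F')\big).
\]
We differentiate in a direction $\varphi\in C^2(\overline\I)$. The endpoints give no contribution, because $F'=s_{ij}$ there. By (i),
\[
\int_{a_{ij}}^{b_{ij}}\xi\,\chi(s_{ij})\,ds_{ij}[\varphi]=\int_{a_{ij}}^{b_{ij}}\xi_{ij}\,\chi(s_{ij})\,\varphi' .
\]
Adding the derivative of $A_c\Gamma^2/2$, given by Proposition \ref{p:length}, we see that the derivative of $W$ at $F'$ in the direction $\varphi'$ is $(\sigma^\nu(F),\varphi')$. Such directions are dense in $L^2$ and $W$ is locally Lipschitz, so (iv) follows.
\end{proof}

\section{Proofs of existence and of well-posedness}\label{s:p2}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $Q_n$ be the orthogonal projection of $L^2$ onto the span of the first $n$ elements of an orthonormal basis. Let $\rho_n$ be a smooth probability density on this span, supported in the ball of radius $1/n$, and put
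\[
W_n(f)=\int W(Q_nf+z)\rho_n(z)\,dz .
\]
The functionals $W_n$ are smooth and nonnegative, and they are Lipschitz on bounded sets uniformly in $n$. If $f_n\to f$ in $L^2$, then $Q_nf_n+z\to f$ uniformly for $z\in\operatorname{supp}\rho_n$. Since also $Q_nv\to v$, taking difference quotients under the integral gives
\begin{equation}\label{e:usc}
W_n(f_n)\to W(f),\qquad\limsup_n\big(\nabla W_n(f_n),v\big)\le W^\circ(f;v)\quad\forall v\in L^2 .
\end{equation}

Consider the Galerkin system with $n$ modes, with data $P_nU^0$ and with $W_n$ in place of $W$. It is a smooth Hamiltonian system of ODEs, and its energy satisfies \eqref{e:coerc} uniformly in $n$. Hence its solution $u_n$ is global, and $U_n$ is bounded in $L^\infty(0,\infty;\X^2)$. The functions $\sigma_{\pm,n}=\nabla W_n((F_{\pm,n})_x)$ are bounded in $L^\infty(0,\infty;L^2)$, and so $\partial_tU_n$ is bounded in $L^\infty(0,\infty;\X^0)$. By the Ascoli--Arzel\`a theorem, along a subsequence $U_n\to U$ in $C^0([0,T];\X^1)$ for every $T$, and $\sigma_{\pm,n}\rightharpoonup\sigma_\pm$ weakly$^*$.

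Since $\theta_n\to\theta$ in $C^0([0,T];\cH^1)$, we can pass to the limit in the equations and obtain \eqref{e:sys}. By \eqref{e:usc} and the Fatou lemma, for every bounded measurable set $B$ of times,
\[
\int_B(\sigma_\pm,v)\,dt\le\int_BW^\circ\big((F_\pm)_x;v\big)\,dt .
\]
Letting $v$ vary in a countable dense set, we get $\sigma_\pm\in\partial W((F_\pm)_x)$ for a.e.\ $t$. The energy inequality follows from \eqref{e:usc} and from the weak lower semicontinuity of $\mathcal Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:well}]
By \eqref{e:grad}, $\cR=(\cR_1,\cR_2)$ is now a function of $u$. Recall that $\theta\mapsto\sin\theta$ and $\theta\mapsto\cos\theta$ are smooth maps of the algebra $H^1(\I)$, with derivatives bounded on bounded sets. The properties of $\nabla W$ then give:
\begin{enumerate}[(a)]
\item $\cR:(\cH^1)^2\to(\cH^{-1})^2$ is Lipschitz on bounded sets, and $d\mathcal V=-(M\cR_1,\frac{M\ell^2}3\cR_2)$;
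\item $\cR$ maps bounded subsets of $(\cH^2)^2$ into bounded subsets of $(L^2)^2$.
\end{enumerate}
The left-hand side of \eqref{e:sys} generates a group $S(t)$, which is uniformly bounded on each $\X^s$ and commutes with $P_n$. Solving the equation for each Fourier coefficient, we see that every weak solution satisfies
\begin{equation}\label{e:duh}
U(t)=S(t)U(0)+\int_0^tS(t-\tau)\big(0,\cR(u(\tau))\big)\,d\tau .
\end{equation}

(i) A global weak solution exists by Theorem \ref{t:exist}. By (a), \eqref{e:duh} and the Gronwall lemma, any two weak solutions satisfy \eqref{e:lip}, with $C$ depending on their bound in $\X^2$. This proves uniqueness. By the energy inequality and \eqref{e:coerc}, that bound depends only on the bound for the data.

By (b), $\cR(u)\in L^\infty(0,T;(L^2)^2)$. Hence \eqref{e:duh} gives $U\in C^0([0,T];\X^2)$, and then \eqref{e:sys} gives $u\in X_T^2$. The energy identity for the linear equations with $L^2$ forcing reads
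\[
\mathcal Q(U(t))-\mathcal Q(U(0))=-\int_0^t\langle d\mathcal V(u),u_t\rangle\,d\tau .
\]
With $\delta=u(t+\varepsilon)-u(t)$, we also have
\[
\frac{\mathcal V(u(t+\varepsilon))-\mathcal V(u(t))}\varepsilon=\int_0^1\Big\langle d\mathcal V(u(t)+s\delta),\frac\delta\varepsilon\Big\rangle\,ds .
\]
As $\varepsilon\to0$, $\delta/\varepsilon\to u_t(t)$ strongly in $L^2$. By (a) and (b), $d\mathcal V(u(t)+s\delta)\rightharpoonup d\mathcal V(u(t))$ weakly in $L^2$, and it remains bounded there. Hence $\frac d{dt}\mathcal V(u)=\langle d\mathcal V(u),u_t\rangle$, and the energy is conserved.

The inclusion \cite[(4.2)]{CFG} is the weak form of \eqref{e:sys} in the class $X_T^2$, with one change. For each cable, the numbers $(\sigma,\varphi')$ and $(\sigma,(\psi\cos\theta)_x)$, with $\sigma$ given by \eqref{e:grad}, are replaced by the intervals with endpoints $(\sigma,(\mathcal J^\varphi_\pm)')$ and $(\sigma,(\mathcal J^{\psi\cos\theta}_\pm)')$. By \eqref{e:J} these intervals reduce to the original numbers. So that inclusion coincides with \eqref{e:sys}, and the Galerkin system of \cite{CFG} coincides with ours.

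(ii) Let $U^0_j\to U^0$ in $\X^2$, and let $t_j\to t$ in $[0,T]$. By \eqref{e:lip}, $U_j(t_j)\to U(t)$ strongly in $\X^1$ and weakly in $\X^2$. Moreover
\[
\mathcal Q(U_j(t_j))=\mathcal E(U_j^0)-\mathcal V(u_j(t_j))\to\mathcal E(U^0)-\mathcal V(u(t))=\mathcal Q(U(t)).
\]
Since $\mathcal Q^{1/2}$ is an equivalent Hilbert norm, the convergence is strong in $\X^2$. Hence $U_j\to U$ in $C^0([0,T];\X^2)$. The convergence of the second time derivatives follows from \eqref{e:sys} and (a).

(iii) By (a), the Galerkin system is uniquely solvable and conserves $\mathcal E$. Thus $U_n$ is global and uniformly bounded in $\X^2$. Put $D_n=U_n-P_nU$ and $\varepsilon_{n,s}=\max_{[0,T]}\|U-P_nU\|_{\X^s}$. Then $D_n(0)=0$, and the Duhamel formula and (a) give
\[
\|D_n(t)\|_{\X^1}\le C\int_0^t\big(\|D_n(\tau)\|_{\X^1}+\varepsilon_{n,1}\big)\,d\tau .
\]
Hence $\|D_n\|_{\X^1}\le e^{CT}\varepsilon_{n,1}$ on $[0,T]$. Since $D_n$ contains only the first $n$ modes, and $U-P_nU$ contains none of them,
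\[
\|D_n\|_{\X^2}\le n\|D_n\|_{\X^1}\le e^{CT}n\,\varepsilon_{n,1}\le e^{CT}\varepsilon_{n,2}.
\]
This proves \eqref{e:cea}. Finally $\varepsilon_{n,2}\to0$, because $U([0,T])$ is compact in $\X^2$. The second time derivatives converge as in (ii).
\end{proof}

\section{Proof of non-uniqueness}\label{s:p3}

We start from a profile $F^0=y+w^0$ with a triple tangent, where $w^0\in C_c^\infty(\I)$. We assign a branch $\nu_\pm\in\{\sd,\sk\}$ to each cable, and we solve \eqref{e:sys} with
\begin{equation}\label{e:frozen}
\sigma_\pm=\sigma^{\nu_\pm}(F_\pm).
\end{equation}
We then show that, for a suitable $F^0$, each of the four choices drives $q(F_\pm)$ to the side on which \eqref{e:frozen} is the true gradient of $W$.

The functions \eqref{e:frozen} have jumps, so the deck is subject to point loads. Their speed depends on the values of $u_{xt}$ at the loads themselves. The first lemma controls these values. In what follows, $|z|$ is the Euclidean norm of a vector $z$.

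\begin{lemma}\label{l:trace}
Let $\alpha>0$, $0<t\le1$, $z\in C^1([0,t];\mathbb C^n)$ and $X\in C^1([0,t];\R)$. Put $f_k=\dot z_k-i\alpha k^2z_k$ and $Z=\max_{[0,t]}|z|$. Then, with $C$ depending only on $\alpha$,
\[
\int_0^t\Big|\sum_{k=1}^nz_k\cos kX\Big|^2\le C\Big(t^{3/8}+\int_0^t|\dot X|\Big)Z^2+CZ\int_0^t\max_k|f_k| .
\]
\end{lemma}

\begin{proof}
Since $X$ may be replaced by $-X$, it suffices to estimate $\sum z_ke^{ikX}$. Let $N=\lceil t^{-1/2}\rceil$. By the Cauchy--Schwarz inequality, the sum over $k\le N$ contributes at most $NtZ^2\le2\sqrt t\,Z^2$. We expand the square of the sum over $k>N$. The diagonal terms contribute at most $tZ^2$. For $k\ne j$, the product $\zeta_{kj}=z_k\bar z_je^{i(k-j)X}$ satisfies
\begin{equation}\label{e:ibp}
i\alpha(k^2-j^2)\zeta_{kj}=\dot\zeta_{kj}-(f_k\bar z_j+z_k\bar f_j)e^{i(k-j)X}-i(k-j)\dot X\zeta_{kj}.
\end{equation}
Splitting at $k=2j$, we see that
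\[
r_j:=\sum_{k\ge1,\ k\ne j}\frac1{|k^2-j^2|}\le\frac{C\log(1+j)}j\le Cj^{-3/4}.
\]
Now divide \eqref{e:ibp} by $i\alpha(k^2-j^2)$, sum over $k\neq j$ with $k,j>N$, and integrate in time. The first term on the right gives boundary values, which are bounded by $C\sum_{j>N}r_j|z_j|^2\le Ct^{3/8}Z^2$. The second term is bounded by $C\max_k|f_k|\sum_jr_j|z_j|\le CZ\max_k|f_k|$, because $\sum r_j^2<\infty$. The third term is bounded by
\[
C|\dot X|\sum_{k,j}\frac{|z_k||z_j|}{k+j}\le C\pi|\dot X|Z^2,
\]
by the Hilbert inequality.
\end{proof}

\begin{lemma}\label{l:frozen}
For each choice of $(\nu_+,\nu_-)$ there are $T>0$ and a solution $u\in X_T^2$ of \eqref{e:sys}, \eqref{e:frozen}, \eqref{e:data} such that $F_\pm(t)\in\mathcal O$ on $[0,T]$, $U\in L^\infty(0,T;\X^3)$ and $u_{tt}\in L^\infty(0,T;(\cH^{-1})^2)$. If $\nu_+=\nu_-$, we may take $\theta\equiv0$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be a closed ball of $C^2\times C^2$, centered at $(w^0,0)$ and so small that $F_\pm\in\mathcal O$ for $u\in\mathcal B$. We consider the Galerkin system with $n$ modes. Its initial position $(P_nw^0,0)$ tends to $(w^0,0)$ in $(\cH^3)^2$, hence in $C^2$. By Propositions \ref{p:length} and \ref{p:triple}, its vector field is of class $C^1$ for $u$ near $\mathcal B$. So for large $n$ it has a unique solution, of class $C^3$ in time, for as long as $u\in\mathcal B$. If $\nu_+=\nu_-$, then $\theta\equiv0$ by symmetry. We omit the index $n$; all constants are independent of $n$.

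\emph{Step 1: the differentiated equations.} Let $x_j(t)$ denote the endpoints, at most eight, which occur in \eqref{e:branch} for the two cables. Put
\[
\kappa=\|w_t\|_{\cH^1}+\|\theta_t\|_{\cH^1}+\sum_j|\dot x_j| .
\]
Since $(F_\pm)_{xt}=w_{xt}\pm\ell(\theta_{xt}\cos\theta-\theta_x\theta_t\sin\theta)$, Proposition \ref{p:triple}(i) gives
\begin{equation}\label{e:speed}
\kappa\le C\Big(\|w_t\|_{\cH^1}+\|\theta_t\|_{\cH^1}+\sum_j|w_{xt}(x_j)|+\sum_j|\theta_{xt}(x_j)|\Big).
\end{equation}
In \eqref{e:branch} we have $\|\Sigma_t\|_2+|\dot\Sigma_{ij}|\le C\kappa$, while $\Sigma$ and $\Sigma_{ij}$ are bounded. Hence, for every fixed continuous $\phi$,
\[
\frac d{dt}(\sigma_\pm,\phi)=(\rho_\pm,\phi)+\sum_j\eta_{\pm,j}\,\phi(x_j),\qquad\|\rho_\pm\|_2+|\eta_{\pm,j}|\le C\kappa .
\]
Let $(v,\alpha,R)$ stand for $(w,\alpha_1,\cR_1)$ or $(\theta,\alpha_2,\cR_2)$, and let $R_k=\langle R,e_k\rangle$. It follows that $\dot R_k$ is a finite sum of terms of the four types
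\[
(\rho,e_k'),\qquad(\rho,e_k),\qquad\eta\,e_k(x_j),\qquad\eta\,e_k'(x_j),
\]
where $\rho$ and $\eta$ are independent of $k$ and $\|\rho\|_2+|\eta|\le C\kappa$. After division by $k$, the first three types give vectors of norm at most $C\kappa$. Therefore $z_k=(\ddot v_k+i\alpha k^2\dot v_k)/k$ satisfies
\begin{equation}\label{e:z}
\dot z_k=i\alpha k^2z_k+\omega_k+\sum_j\eta_j\cos kx_j,\qquad|\omega|+\sum_j|\eta_j|\le C\kappa .
\end{equation}
Moreover
\[
|z|^2=\|v_{tt}\|_{\cH^{-1}}^2+\alpha^2\|v_t\|_{\cH^1}^2,\qquad
v_{xt}(x)=\frac{\sqrt{2/\pi}}\alpha\,\operatorname{Im}\sum_kz_k\cos kx .
\]

\emph{Step 2: uniform bounds.} For $t\le1$ define
\[
Z(t)=\max_v\max_{[0,t]}|z|,\qquad Y(t)=\max_{v,j}\Big\|\sum_kz_k\cos kx_j\Big\|_{L^2(0,t)} .
\]
By Proposition \ref{p:triple}(ii), $\cR$ is bounded in $\cH^{-1}$ for $u\in\mathcal B$. Hence the equations give $Z(0)\le Z_0$ for some constant $Z_0\ge1$. By \eqref{e:speed}, $\|\kappa\|_{L^2(0,t)}\le C(\sqrt t\,Z+Y)$. Multiplying \eqref{e:z} by $\bar z_k$, summing over $k$, and integrating the real part, we get
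\begin{equation}\label{e:Z}
Z^2\le Z_0^2+C(\sqrt t\,Z+Y)^2 .
\end{equation}
Lemma \ref{l:trace} with $X=x_j$ gives
\begin{equation}\label{e:Y}
Y^2\le Ct^{3/8}Z^2+C\sqrt t\,(Z+Z^2)(\sqrt t\,Z+Y).
\end{equation}
Suppose that $u\in\mathcal B$, $Z\le2Z_0$ and $Y\le1$ up to time $t$. Then \eqref{e:Y} and \eqref{e:Z} yield
\[
Y^2\le Ct^{3/8},\qquad Z^2\le Z_0^2+Ct^{3/8}.
\]
The equation $\alpha^2v_{xxxx}=P_nR-v_{tt}$ gives $\|v\|_{\cH^3}\le C$, and clearly $\|v(t)-v(0)\|_{\cH^1}\le Ct$. The interpolation inequalities $\|\phi\|_{C^1}\le C\|\phi\|_{\cH^1}^{3/4}\|\phi\|_{\cH^3}^{1/4}$ and $\|\phi\|_{C^2}\le C\|\phi\|_{\cH^1}^{1/4}\|\phi\|_{\cH^3}^{3/4}$ then give
\begin{equation}\label{e:hold}
\|u(t)-u(0)\|_{C^1}\le Ct^{3/4},\qquad\|u(t)-u(0)\|_{C^2}\le Ct^{1/4}.
\end{equation}
For small $t$ and large $n$, all three assumptions are thus strictly improved. By continuity they hold on an interval $[0,T]$ independent of $n$.

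\emph{Step 3: the limit.} The functions $u_n$, $\partial_tu_n$ and $\partial_t^2u_n$ are uniformly bounded in $\cH^3$, $\cH^1$ and $\cH^{-1}$ respectively. By the Ascoli--Arzel\`a theorem, a subsequence of $U_n$ converges in $C^0([0,T];\X^s)$ for every $s<3$. In particular $u_n$ converges in $C^0([0,T];C^2)$. By Proposition \ref{p:triple}(ii), $\cR(u_n)$ converges to $\cR(u)$ in $C^0([0,T];\cH^{-1})$. So the limit solves the problem, belongs to $X_T^2$, and inherits the above bounds, including \eqref{e:hold}.
\end{proof}

Next we compute the initial behavior of this solution. Let $\mu^\nu=(\mu_1^\nu,\mu_2^\nu,\mu_3^\nu)$ be the vector of the jumps of $\sigma^\nu(F^0)$ at $p_1,p_2,p_3$. Since $(F^0)'(p_i)=m$, the terms containing $\Gamma$ do not jump. With $\xi_{ij}=\xi_{ij}(F^0)$ we find
\begin{equation}\label{e:mu}
\begin{split}
\mu^\sd&=H\chi(m)\,\big(\xi_{13}-\xi(p_1),\ 0,\ \xi(p_3)-\xi_{13}\big),\\
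\mu^\sk&=H\chi(m)\,\big(\xi_{12}-\xi(p_1),\ \xi_{23}-\xi_{12},\ \xi(p_3)-\xi_{23}\big).
\end{split}
\end{equation}
We set $\Lambda_\nu=\Lambda(\mu^\nu)$.

\begin{lemma}\label{l:asym}
There are $c_1,c_2>0$, depending only on $M,\alpha_1,\alpha_2$, such that the solution in Lemma \ref{l:frozen} satisfies, as $t\downarrow0$,
\[
q(F_\pm(t))=\frac{t^{3/2}}{h\lambda(1-\lambda)}\Big[c_1(\Lambda_{\nu_+}+\Lambda_{\nu_-})\pm c_2(\Lambda_{\nu_+}-\Lambda_{\nu_-})\Big]+O(t^{13/8}).
\]
\end{lemma}

\begin{proof}
Let $(v,\alpha,R)$ be as above. By \eqref{e:hold} and Proposition \ref{p:triple}(ii), $\|R(t)-R(0)\|_{\cH^{-1}}\le Ct^{3/8}$. Moreover, $\sigma^\nu(F^0)$ is Lipschitz between its jumps, and $\theta(0)=0$. Hence $\tilde v=v-v(0)$ has zero initial data and solves
\[
\tilde v_{tt}+\alpha^2\tilde v_{xxxx}=\sum_{i=1}^3d_i\,\delta_{p_i}+\rho+\big(R(t)-R(0)\big).
\]
Here $\rho\in L^2$ is independent of $t$, and
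\[
d=\frac1M(\mu^{\nu_+}+\mu^{\nu_-})\ \text{ if }v=w,\qquad d=\frac3{M\ell}(\mu^{\nu_+}-\mu^{\nu_-})\ \text{ if }v=\theta .
\]
By the Cauchy--Schwarz inequality and $|\sin s|\le\min\{1,|s|\}$, for $0<\tau\le1$ we have
\[
\Big\|\sum_k\frac{\sin\alpha k^2\tau}{\alpha k^2}\,\phi_ke_k\Big\|_\infty\le C\min\big\{\tau^{1/4}\|\phi\|_{\cH^{-1}},\ \tau^{3/4}\|\phi\|_2\big\}.
\]
In the Duhamel formula, $\rho$ therefore contributes $O(t^{7/4})$, and $R(t)-R(0)$ contributes $O(t^{13/8})$. Thus, uniformly in $x$,
\[
\tilde v(x,t)=\sum_id_i\,\mathsf K(x,p_i,t)+O(t^{13/8}),
\]
where, with $\Psi(r)=(1-\cos\alpha r^2)/(\alpha^2r^4)$,
\[
\mathsf K(x,p,t)=\sum_k\frac{1-\cos\alpha k^2t}{\alpha^2k^4}\,e_k(x)e_k(p)=\frac{t^2}\pi\sum_k\Psi(k\sqrt t)\big[\cos k(x-p)-\cos k(x+p)\big].
\]
The function $\Psi$ is nonnegative, integrable and of bounded variation on $(0,\infty)$. Hence
\[
\sum_k\Psi(k\sqrt t)=t^{-1/2}\int_0^\infty\Psi+O(1).
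\]
By summation by parts, $\sum_k\Psi(k\sqrt t)\cos k\vartheta=O(1)$ for each fixed $\vartheta\notin2\pi\mathbb Z$. It follows that $|\mathsf K|\le Ct^{3/2}$ and
\[
\mathsf K(p_j,p_i,t)=\delta_{ij}\,k(\alpha)\,t^{3/2}+O(t^2),\qquad k(\alpha)=\frac1\pi\int_0^\infty\Psi>0 .
\]
Put $c_1=k(\alpha_1)/M$ and $c_2=3k(\alpha_2)/M$. The functions $\varphi_\pm=F_\pm(t)-F^0=w-w^0\pm\ell\sin\theta$ then satisfy $\|\varphi_\pm\|_\infty\le Ct^{3/2}$ and
\[
\varphi_\pm(p_i)=t^{3/2}\big[c_1(\mu_i^{\nu_+}+\mu_i^{\nu_-})\pm c_2(\mu_i^{\nu_+}-\mu_i^{\nu_-})\big]+O(t^{13/8}).
\]
By \eqref{e:hold}, $\|\varphi_\pm\|_{C^1}^2\le C\|\varphi_\pm\|_\infty\|\varphi_\pm\|_{C^2}\le Ct^{7/4}$. The claim now follows from Proposition \ref{p:triple}(iii).
\end{proof}

It remains to choose the initial profile.

\begin{lemma}\label{l:data}
Under the assumptions of Theorem \ref{t:non}, there is $w^0\in C_c^\infty(\I)$ such that $y+w^0$ has a triple tangent and
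\begin{equation}\label{e:signs}
\Lambda_\sd>0>\Lambda_\sk,\qquad c_1|\Lambda_\sd+\Lambda_\sk|<c_2(\Lambda_\sd-\Lambda_\sk).
\end{equation}
If $y$ is a parabola and $\xi=\sqrt{1+(y')^2}$, then $\|w^0\|_{\cH^2}$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1)$ so small that $\tau=\lambda(1-\lambda)$ satisfies $c_1\tau<c_2(1-\tau)$. Since $\xi$ is Lipschitz and nonconstant, there is $p_1\in\I$ at which $\xi'(p_1)$ exists and is nonzero. Take $p_2=p_1+\lambda h$ and $p_3=p_1+h$. As $h\downarrow0$, \eqref{e:mu} gives
\[
\frac{\mu^\sd}{H\chi(m)\xi'(p_1)h}\to\Big(\frac12,\,0,\,\frac12\Big),\qquad
\frac{\mu^\sk}{H\chi(m)\xi'(p_1)h}\to\Big(\frac\lambda2,\,\frac12,\,\frac{1-\lambda}2\Big),
\]
and the left-hand sides do not depend on $m\neq0$. The values of $\Lambda$ at the two limits are $-\frac12$ and $\frac12-\tau$. We may thus fix $h>0$ so small that \eqref{e:signs} holds for every $m$ with $m\,\xi'(p_1)<0$.

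We have $y'(0)<0<y'(\pi)$. Let $\beta(x)=y(0)-\delta+mx$. We first choose $\delta>0$ small, and then $|m|$ small with $m\,\xi'(p_1)<0$, so that
\begin{equation}\label{e:slopes}
y'(0)<\frac{\beta(p_1)-y(0)}{p_1}<m<\frac{y(\pi)-\beta(p_3)}{\pi-p_3}<y'(\pi).
\end{equation}
Define $F^0=\beta+\prod_i(x-p_i)^2$ near $[p_1,p_3]$, and $F^0=y$ near $0$ and $\pi$. To complete $F^0$ on $[0,p_1]$, we need a positive smooth function $(F^0)''$ which is prescribed near the endpoints and has prescribed mass and barycenter. The first two inequalities in \eqref{e:slopes} say that the mass is positive and that the barycenter lies in $(0,p_1)$. Hence such a function exists, after shrinking the neighborhoods of the endpoints. The same argument applies on $[p_3,\pi]$. Then $F^0$ has a triple tangent, and $w^0=F^0-y\in C_c^\infty(\I)$.

Finally, let $y(x)=y(\frac\pi2)+B(x-\frac\pi2)^2$ with $B>0$, and let $\xi=\sqrt{1+(y')^2}$. Then
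\[
\xi(x)=1+2B^2\xi_*(x)+O\big(|x-\tfrac\pi2|^4\big),\qquad\xi_*(x)=(x-\tfrac\pi2)^2 .
\]
The above construction does not use the positivity of the weight. Apply it to $\xi_*$, obtaining $w^0$, $p_i$, $m$ and numbers $\Lambda_\nu^*$ which satisfy \eqref{e:signs}. Extend $w^0$ by zero, and for $0<r<1$ put
\[
w_r^0(x)=r^2w^0\Big(\frac\pi2+\frac{x-\pi/2}r\Big).
\]
Then $y+w_r^0$ has a triple tangent of slope $rm$ at the points $\frac\pi2+r(p_i-\frac\pi2)$. The vectors \eqref{e:mu} are linear in the weight and vanish on constants. So the corresponding numbers for the weight $\xi$ are
\[
\Lambda_\nu=2B^2r^2\,\frac{\chi(rm)}{\chi(m)}\,\big(\Lambda_\nu^*+O(r^2)\big).
\]
They satisfy \eqref{e:signs} for small $r$, while $\|w_r^0\|_{\cH^2}=\sqrt r\,\|w^0\|_{\cH^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:non}]
Take $w^0$ from Lemma \ref{l:data}, and consider the four solutions given by Lemma \ref{l:frozen}. If $\nu_+=\nu_-=\nu$, the bracket in Lemma \ref{l:asym} is $2c_1\Lambda_\nu$. If $\nu_+\neq\nu_-$, it is
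\[
c_1(\Lambda_\sd+\Lambda_\sk)+c_2(\Lambda_\sd-\Lambda_\sk)\qquad\text{or}\qquad c_1(\Lambda_\sd+\Lambda_\sk)-c_2(\Lambda_\sd-\Lambda_\sk),
\]
for the cable with branch $\sd$ or $\sk$ respectively. By \eqref{e:signs}, after reducing $T$, in all four cases and for all $t\in(0,T]$ we have
\begin{equation}\label{e:side}
q(F_\pm(t))>0\ \text{ if }\nu_\pm=\sd,\qquad q(F_\pm(t))<0\ \text{ if }\nu_\pm=\sk .
\end{equation}
By Proposition \ref{p:triple}(iv), $W$ is Gateaux differentiable at $(F_\pm)_x(t)$, and its gradient is given by \eqref{e:frozen}.

Since $u$, $u_t$ and $u_{tt}$ are bounded in $\cH^3$, $\cH^1$ and $\cH^{-1}$, we may test \eqref{e:sys} with $u_t$. We obtain
\[
\frac d{dt}\Big[\mathcal Q(U)+\frac{GK}2\|\theta_x\|_2^2+Mg\int_\I w\Big]=-\big(\sigma_+,(F_+)_{xt}\big)-\big(\sigma_-,(F_-)_{xt}\big)\quad\text{for a.e.\ }t .
\]
The curves $t\mapsto(F_\pm)_x$ are Lipschitz in $L^2$, hence differentiable a.e. Since $W$ is locally Lipschitz and Gateaux differentiable at their points, $\frac d{dt}W((F_\pm)_x)=(\sigma_\pm,(F_\pm)_{xt})$ for a.e.\ $t$. So the energy is constant, and the four solutions are regular.

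They are distinct by \eqref{e:side}. If $\nu_+=\nu_-$, then $\theta\equiv0$. If $\nu_+\ne\nu_-$, then \eqref{e:side} forces $F_+(t)\ne F_-(t)$, and therefore $\theta(\cdot,t)\not\equiv0$ for every $t\in(0,T]$.
\end{proof}

\begin{remark}
The subsequence $u_n$ in Lemma \ref{l:frozen} converges in $C^0([0,T];C^2)$. Hence it satisfies \eqref{e:side} on $[t_n,T]$ for some $t_n\to0$, and there it solves the Galerkin system of the true energy. The translates $U_n(\cdot+t_n)$ converge to $U$ in $C^0([0,T/2];\X^2)$. Thus each of the four solutions is a limit of Galerkin solutions whose data converge to \eqref{e:data} in the energy norm.
\end{remark}

\section{Conclusions}\label{s:concl}

With a constant weight, the convexified model of \cite{CFG} defines a continuous flow on the energy space. No selection of solutions is needed, and the Galerkin scheme used in the simulations of \cite{CFG} converges as fast as the solution can be approximated. Torsion can grow from a small perturbation, but it cannot be created from zero.

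Averaging the weight changes the energy very little, yet it is what makes the problem well-posed. For any nonconstant weight, the ends of a slack interval carry point loads, and these loads jump when the interval splits. This produces several energy conserving motions from the same smooth data, some of them torsional. For such weights our global solutions satisfy only the energy inequality. We do not know whether a global energy conserving solution exists for all data.

\end{document}
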